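\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\widetilde M}
\newcommand{\g}{\gamma}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Entropy rigidity without focal points via holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ledrappier and Shu that a closed
manifold without focal points is locally symmetric exactly when its stochastic
entropy is the square of its linear drift. The proof uses neither rank rigidity
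nor harmonic measures.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected Riemannian manifold $M$ with universal cover $\M$,
and write $p(t,x,y)$ for the heat kernel of $\Delta=\Div\nabla$ on $\M$. The
bottom of the spectrum, the linear drift, the stochastic entropy and the volume
entropy are the following nonnegative numbers, none of which depends on $x$:
\begin{align*}
\lambda_0&=\lim_{t\to\infty}-\frac1t\ln p(t,x,x), &
\ell&=\lim_{t\to\infty}\frac1t\int d(x,y)\,p(t,x,y)\,dy,\\
h&=\lim_{t\to\infty}-\frac1t\int p(t,x,y)\ln p(t,x,y)\,dy, &
v&=\lim_{t\to\infty}\frac1t\ln\Vol B(x,t).
\end{align*}
By \cite{L1}, \cite{Gu}, \cite{K} and \cite{L2}, they satisfy
\begin{equation}\label{ineq}
4\lambda_0\le h\le \ell v,\qquad \ell^2\le h,\qquad\text{and hence}\quad \ell\le v .
\end{equation}
We say that $M$ has \emph{no focal points} if every nonzero Jacobi field with
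$J(0)=0$ satisfies $(|J|^2)'(t)>0$ for $t>0$. This note gives a new proof of the
following result.

\begin{theo}[Ledrappier--Shu \cite{LS}]\label{main}
For a closed connected Riemannian manifold $M$ without focal points, each of the
equalities
\[
4\lambda_0=v^2,\qquad h=v^2,\qquad \ell=v,\qquad h=\ell^2
\]
holds if and only if $M$ is locally symmetric.
\end{theo}

The proof in \cite{LS} has four stages. Watkins' rank rigidity theorem \cite{W}
reduces the problem to rank one. Ledrappier's study of harmonic measures on the
Busemann lamination \cite{L2} shows that almost every Busemann function has
constant Laplacian. The discretization of Brownian motion and the Dirichlet
problem at infinity turn ``almost every'' into ``every''. Then a theorem of
Zimmer \cite{Z} shows that the geodesic flow is Anosov. The shortest earlier
route we know is a variant suggested by Zimmer \cite[Remark 4.2]{LS}. It
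replaces the third stage by the dynamics of rank one axes, developed in
\cite{W}, and keeps the other three.

We use none of these four ingredients. A monotonicity formula for the heat
kernel produces \emph{one} Busemann function with constant Laplacian
(section \ref{s.heat}). By convexity and Poincar\'e recurrence, the set of
gradients of such functions is invariant under parallel transport
(section \ref{s.hol}). Hence on a nonsymmetric de Rham factor \emph{all}
Busemann functions have constant Laplacian. An argument with Jacobi fields then
gives the Anosov property (section \ref{s.rank}). Section \ref{s.quot} is needed
only when $\M$ is reducible. Two deep theorems are quoted, both of which also
underlie the earlier proofs. One is the Berger--Simons theorem, which is the
last step of \cite{W}. The other is the rigidity of Anosov metrics whose
horospheres have constant mean curvature (\cite{FL}, \cite{BFL}, \cite{BCG2}).
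It is needed already in negative curvature, and we do not simplify it.

Several steps have predecessors. When $\M$ is irreducible, the conclusion of
section \ref{s.heat} is contained in \cite{L2}. The function studied in section
\ref{s.hol} is the cosine of the angle function used in proofs of rank rigidity,
whose holonomy invariance is obtained there from stable and unstable directions
(see \cite{Eb3}, \cite{EH}, \cite[Chapter IV]{B}, \cite{W}). The determinant in
section \ref{s.rank} comes from \cite{HKS} and \cite{Z}, and the passage from
constant rank to rank one is due to Knieper \cite[Section 6]{Kn2}; we give a
short proof of it. Section \ref{s.quot} is modeled on results in nonpositive
curvature (\cite{Eb2}, \cite[Theorem 3.3]{Kn1}).

\section{Preliminaries and reduction of Theorem \ref{main}}

\subsection{De Rham factors}
From now on $M$ has no focal points. By de Rham's theorem, $\M$ is the product
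of a Euclidean space and of irreducible nonflat factors, which are permuted by
isometries. Let $Y$ be one of the nonflat factors. Write $\M=Y\times Y'$,
$n=\dim Y\ge2$ and $G=\Isom(Y)$. A subgroup $\Gamma$ of finite index in
$\pi_1(M)$ lies in $G\times\Isom(Y')$. So $Y$ is simply connected, has no focal
points, and $G$ acts cocompactly on it.

We denote by $\g_u$ the geodesic with initial velocity $u$, and by $g^t$ the
geodesic flow on the unit tangent bundle $SY$. A vector $u\in SY$ is
\emph{recurrent} if $\varphi_jg^{t_j}u\to u$ for some $\varphi_j\in G$ and
$t_j\to+\infty$. Recurrent vectors are dense in $SY$: apply Poincar\'e's theorem
to the geodesic flow of $\Gamma\backslash\M$ and project to $Y$.

\subsection{Busemann functions}
For $u\in S_xY$, put
\begin{equation}\label{bus}
b_u(y)=\lim_{t\to+\infty}\big(d(y,\g_u(-t))-t\big),\qquad A(u)=\nabla^2b_u(x).
\end{equation}
We use the backward ray so that $\nabla b_u(x)=u$. The following facts are
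classical in the absence of focal points (\cite{E}, \cite{O}, \cite{Go},
\cite{Eb1}).
\begin{itemize}
\item[(B1)] The function $b_u$ is convex and $C^2$, with $|\nabla b_u|=1$. The
limit \eqref{bus} holds in $C^2$ on compact sets, locally uniformly in $u$. In
particular $b_u$ depends continuously on $u$ in this topology.
\item[(B2)] The vector $w=\nabla b_u(y)$ is the only one in $S_yY$ for which
$d(\g_u(t),\g_w(t))$ is bounded for $t\le0$. For this $w$, the function
$b_w-b_u$ is constant.
\item[(B3)] Along a geodesic $\g$, the tensor $A=A(\dot\g)$ satisfies
$A'+A^2+R(\cdot,\dot\g)\dot\g=0$. A Jacobi field which is bounded on $\R$ is
parallel. The initial values of the parallel Jacobi fields along $\g_u$ form the
space
\[
F(u)=\ker A(u)\cap\ker A(-u)=\ker D(u),\qquad\text{where } D(u)=A(u)+A(-u).
\]
\end{itemize}
Fix $o\in Y$ and let $r=d(o,\cdot)$. The function $\Delta r$ is positive and
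locally integrable. Cocompactness and (B1) give at once:
\begin{itemize}
\item[(B4)] If $r(y_j)\to\infty$, then along a subsequence there are
$\varphi_j\in G$ such that $\varphi_jy_j$ converges and
$r\circ\varphi_j^{-1}-r(y_j)$ tends to some $b_u$ in $C^2$ on compact sets. In
particular $\Delta r$ is bounded and uniformly continuous on $\{r\ge1\}$.
\end{itemize}

We call $Y$ \emph{asymptotically harmonic} if there is a constant $c$ with
$\Delta b_u\equiv c$ for all $u$. A set $Z\subset SY$ is \emph{saturated} if
$\nabla b_u(y)\in Z$ whenever $u\in Z$ and $y\in Y$. We call $Y$ \emph{minimal}
if $SY$ is the only nonempty closed $G$-invariant saturated set. This amounts to
minimality of the action of $G$ on the boundary at infinity.

\subsection{Proof of Theorem \ref{main}}
The two theorems mentioned in the introduction are the following.

\begin{theo}[Berger, Simons \cite{Si}; see \cite{Ol} for a short proof]\label{berger}
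A complete simply connected irreducible Riemannian manifold whose holonomy group
is not transitive on the unit sphere is a symmetric space.
\end{theo}

\begin{theo}[\cite{FL}, \cite{BFL}, \cite{BCG2}; see {\cite[Theorem 3.6]{Kn2}}]\label{anosov}
If a closed Riemannian manifold has Anosov geodesic flow and asymptotically
harmonic universal cover, then it is locally symmetric.
\end{theo}

Each of the next four sections proves one of the following statements.

\begin{prop}\label{p.heat}
If $h=\ell^2$, then some Busemann function of $Y$ has constant Laplacian.
\end{prop}

\begin{prop}\label{p.hol}
Every closed $G$-invariant saturated subset of $SY$ is invariant under parallel
transport.
\end{prop}

\begin{prop}\label{p.rank}
If $Y$ is minimal and asymptotically harmonic, then its geodesic flow is Anosov.
\end{prop}

\begin{prop}\label{p.quot}
If $Y$ is minimal and its geodesic flow is Anosov, then $Y$ is symmetric or
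covers a closed manifold.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is locally symmetric, then $\M$ is a contractible symmetric space, so it
has nonpositive curvature. For such spaces $4\lambda_0=v^2$ is classical (see
\cite[Appendice C]{BCG1}). By \eqref{ineq},
\[
4\lambda_0=v^2\ \Longrightarrow\ h=v^2\ \Longrightarrow\ \ell=v\ \Longrightarrow\ h=\ell^2 .
\]
Finally, suppose that $h=\ell^2$ and that some factor $Y$ is not symmetric. By
Theorem \ref{berger} and Proposition \ref{p.hol}, $Y$ is minimal. By Proposition
\ref{p.heat}, the set $\{u\in SY:\Delta b_u\equiv c\}$ is nonempty for some $c$.
It is $G$-invariant, closed by (B1) and saturated by (B2), so it is $SY$. Thus
$Y$ is asymptotically harmonic. Propositions \ref{p.rank} and \ref{p.quot} and
Theorem \ref{anosov} now show that $Y$ is symmetric, a contradiction.
\end{proof}

\begin{remark}
The equality $h=\ell^2$ enters only through Proposition \ref{p.heat}. So if $\M$
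is irreducible, a single Busemann function with constant Laplacian forces it to
be symmetric.
\end{remark}

\section{A Busemann function with constant Laplacian}\label{s.heat}

\subsection{A monotonicity formula}
On each of $\M$, $Y$ and $Y'$, with compatible base points $o$, write
$p=p(t,o,\cdot)$, $r=d(o,\cdot)$ and $s=r/t$. These manifolds have bounded
geometry. Hence $\int p=1$, and the Gaussian and gradient estimates of
\cite{CLY}, \cite{LY} justify the differentiations and integrations by parts
below. Put
\[
H(t)=-\int p\ln p,\qquad W(t)=H(t)-\frac1t\int r^2p,\qquad V=\nabla\ln p+s\nabla r .
\]
The heat equation gives
\begin{equation}\label{mono}
W'(t)=\int\big(|\nabla\ln p|^2+2s\langle\nabla r,\nabla\ln p\rangle+s^2\big)p=\int|V|^2p\ \ge 0 .
\end{equation}
Heat kernels multiply and squared distances add in a product, so
$W_{\M}=W_Y+W_{Y'}$. On $\M$, the inequality $\int r^2p\ge(\int rp)^2$ gives
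$\limsup W(t)/t\le h-\ell^2$. (With \eqref{mono}, this reproves $\ell^2\le h$.)
Moreover $\int s^2p\le (H(t)-W(1))/t$ is bounded for $t\ge1$ on $\M$, and
therefore $\int s^2p$ is bounded on $Y$ as well.

\subsection{Proof of Proposition \ref{p.heat}}
We work on $Y$, and set $\E_T[\psi]=\frac1T\int_T^{2T}\!\int_Y\psi\,p\,dy\,dt$
for a function $\psi(t,y)$. Since $h=\ell^2$, we have $W_{\M}(t)=o(t)$. As
$W_{Y'}$ is nondecreasing, it follows that, when $T\to\infty$,
\begin{equation}\label{small}
\E_T\big[|V|^2\big]=\frac{W_Y(2T)-W_Y(T)}T\to0,\qquad \E_T[s^2]=O(1).
\end{equation}
We claim that
\begin{equation}\label{claim}
\E_T\big[|s-\Delta r|\big]\to0 .
\end{equation}

By the definition of $V$,
\begin{equation}\label{div}
-\Div(p\nabla r)=\big(s-\Delta r-\langle V,\nabla r\rangle\big)p .
\end{equation}
Integrating this gives $\E_T[s-\Delta r]\to0$, so it is enough to treat the
positive part $(s-\Delta r)^+$. Take a bounded Lipschitz function $f$ on $Y$ and
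$\chi\in C_c^\infty(0,\infty)$, and let $\psi=f\chi(s)/s$. For $t\ge1$, both
$\psi$ and $\nabla\psi$ are bounded, while $\partial_t\psi$ and $\nabla s$ are
$O(1/t)$. Write $\simeq$ for equality up to $O(1/t+\int|V|p)$. The heat
equation, the definition of $V$ and \eqref{div} give, in this order,
\[
\frac d{dt}\int\psi p\ \simeq\ -\int\langle\nabla\psi,\nabla p\rangle
\ \simeq\ \int\langle\nabla(s\psi),\nabla r\rangle p
\ \simeq\ \int s\psi\,(s-\Delta r)\,p .
\]
Since $\int\psi p$ is bounded, averaging over $[T,2T]$ yields
\begin{equation}\label{test}
\E_T\big[f\chi(s)(s-\Delta r)\big]\to0 .
\end{equation}
For large $t$, the function $\chi(s)(s-\Delta r)$ is uniformly bounded and
vanishes on $\{r\le2\}$. By uniform approximation and (B4), \eqref{test}
therefore holds for $f=\Delta r$ too. Subtract this case from \eqref{test}
written for $f=1$ and the test function $s\chi(s)$. We obtain
$\E_T[\chi(s)(s-\Delta r)^2]\to0$. If $\chi\ge0$ equals $1$ on
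$[\varepsilon,1/\varepsilon]$, then, because $\Delta r\ge0$,
\[
(s-\Delta r)^+\le\varepsilon+\varepsilon s^2+\varepsilon^{-1}\chi(s)(s-\Delta r)^2 .
\]
With \eqref{small}, this proves \eqref{claim}.

For each $\rho>0$, the Harnack inequality \cite{LY} gives a constant $C_\rho$
with $p(t,o,y)\le C_\rho\,p(t+1,o,z)$ whenever $t\ge1$ and $d(y,z)\le\rho$.
Balls of radius $\rho$ have bounded volume, so by Fubini's theorem and
\eqref{claim},
\[
\E_T\Big[\int_{B(y,\rho)}\Big|\frac r{t+1}-\Delta r\Big|\Big]
\le C'_\rho\,\E_{T+1}\big[|s-\Delta r|\big]\to0 .
\]
Hence there are $t_j\to\infty$ and $y_j\in Y$ with
$\int_{B(y_j,j)}|r/t_j-\Delta r|\to0$. We have $r(y_j)\to\infty$, for otherwise
$\Delta r$ would vanish. Let $b_u$ be given by (B4). Along a subsequence,
$\Delta b_u-r(y_j)/t_j$ tends to $0$ in $L^1$ on every ball. So $\Delta b_u$ is
constant. \qed

\section{Holonomy and saturated sets}\label{s.hol}

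\subsection{Proof of Proposition \ref{p.hol}}
Let $Z\ne\emptyset$ be closed, $G$-invariant and saturated. The family
$\mathcal B=\{b_u:u\in Z\cap S_oY\}$ is compact by (B1), and
$Z\cap S_yY=\{\nabla b(y):b\in\mathcal B\}$ for every $y$ by (B2). For
$w\in S_yY$, put
\[
f(w)=\max_{u\in Z\cap S_yY}\langle u,w\rangle=\max_{b\in\mathcal B}db(w).
\]
The function $f$ is continuous and $G$-invariant, and $Z=\{f=1\}$.

Each $b\in\mathcal B$ is convex, so $f(g^tw)$ is nondecreasing in $t$. Hence
$f(g^tw)=f(w)$ for $t\ge0$ when $w$ is recurrent, and by density $f$ is invariant
under the flow. If $b$ attains the maximum at $w$, then $db(g^tw)$ is maximal at
$t=0$, so $\nabla^2b(w,w)=0$. Since $\nabla^2b\ge0$, this implies
\begin{equation}\label{kernel}
\nabla^2b(w,\cdot)=0 .
\end{equation}

Now let $w(\tau)$ be a parallel unit vector field along a smooth curve. The
function $f(w(\tau))$ is locally Lipschitz, by compactness of $\mathcal B$.
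Suppose that it is differentiable at $\tau_0$, and let $b$ attain the maximum at
$w(\tau_0)$. Then $db(w(\tau))$ touches $f(w(\tau))$ from below at $\tau_0$, and
has derivative zero there by \eqref{kernel}. So $f(w(\tau))$ has derivative zero
almost everywhere, and is constant. \qed

\subsection{First integrals}
Minimality will be used through the next lemma, whose proof is a standard
limiting argument (cf.\ \cite[Section 2.4]{W}).

\begin{lem}\label{first}
If $Y$ is minimal, every continuous function $\sigma$ on $SY$ which is invariant
under $G$ and under the geodesic flow is constant.
\end{lem}

\begin{proof}
It is enough to show that the level sets of $\sigma$ are saturated. Let
$w=\nabla b_u(y)$ and $z_t=\g_u(-t)$. Let $w_t^-$ and $w_t^+$ be the initial and
final unit velocities of the geodesic from $z_t$ to $y$. By (B1), $w_t^+\to w$
as $t\to+\infty$. At $z_t$, the convex function $b_{-u}$ has value $t$ and
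gradient $-g^{-t}u$, so
\[
b_{-u}(y)\ge t-d(z_t,y)\,\langle g^{-t}u,w_t^-\rangle .
\]
Since $d(z_t,y)/t\to1$, the angle between $g^{-t}u$ and $w_t^-$ tends to $0$. By
cocompactness $\sigma$ is uniformly continuous, and therefore
$\sigma(w)=\lim\sigma(w_t^+)=\lim\sigma(w_t^-)=\sigma(u)$.
\end{proof}

\section{Rank of an asymptotically harmonic factor}\label{s.rank}

In this section $Y$ is minimal and asymptotically harmonic. Let
$k=\min_u\dim F(u)$. We have $k\ge1$ because $u\in F(u)$, and $k<n$ because $Y$
is not flat.

\subsection{Constancy of the rank}

\begin{lem}\label{constant}
The spaces $F(u)$ all have dimension $k$, and they depend smoothly on $u$.
\end{lem}

\begin{proof}
Let $\sigma(u)$ be the elementary symmetric function of degree $n-k$ in the
eigenvalues of $D(u)$. It is continuous and $G$-invariant. It equals
$\det(D(u)|_{F(u)^\perp})>0$ if $\dim F(u)=k$, and it vanishes otherwise. Along
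a geodesic $\g$, the space $F(\dot\g)^\perp$ is parallel and invariant under
$A_\pm=A(\pm\dot\g)$. By (B3), $D'=A_-^2-A_+^2=A_-D-DA_+$, so on this space
\[
(\ln\det D)'=\tr A_--\tr A_+=0 .
\]
Thus $\sigma$ is invariant under the flow. It is constant by Lemma \ref{first},
so $\dim F\equiv k$.

For $w\in T_xY$ and $u\in S_xY$, let $w(t)$ be the parallel translate of $w$
along $\g_u$. The quadratic form
$w\mapsto\int_{-T}^T|R(w(t),\dot\g_u)\dot\g_u|^2dt$ is smooth in $u$, and its
kernel decreases to $F(u)$ as $T\to\infty$. For $T$ large, this kernel has
dimension $k$ at a given vector, and hence equals $F$ near that vector. So $F$
is smooth.
\end{proof}

\subsection{Flats}

\begin{lem}\label{flat}
Suppose $k\ge2$. For every $u\in S_xY$, the map $\exp_x$ sends $F(u)$
isometrically onto a totally geodesic submanifold.
\end{lem}

\begin{proof}
Let $P$ be the set of critical points of the convex function
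$\beta=b_u+b_{-u}$. It is closed and convex, and it contains $x$. Write
$u_y=\nabla b_u(y)$. By (B2), $y\in P$ if and only if $\g_{u_y}$ stays at bounded
distance from $\g_u$ for all times.

Let $y\in P$. Then $\nabla^2\beta(y)=D(u_y)$ and $\beta$ is constant on $P$, so
$P\subset\exp_yF(u_y)$. On the other hand, let $y(\tau)$ be a curve from $y$
tangent to the $C^1$ distribution $z\mapsto F(u_z)$. The variation fields of the
geodesics $\g_{u_{y(\tau)}}$ have $J(0)\in F$ and $J'(0)=AJ(0)=0$, so they are
parallel. Hence $y(\tau)$ stays in $P$. Composing the flows of a local frame of
the distribution, we find a $k$-dimensional $C^1$ disc in $P$ centered at $y$.
So $P$ coincides near $y$ with the $k$-manifold $\exp_yF(u_y)$. Thus $P$ is a
complete totally geodesic submanifold, and $T_xP=F(u)$.

Along a geodesic of $P$, the tangential and normal parts of a parallel Jacobi
field are parallel Jacobi fields. So for $w\in SP$,
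\[
F(w)=(F(w)\cap TP)\oplus(F(w)\cap TP^\perp).
\]
The dimensions of the two summands are upper semicontinuous in $w$ and add up to
$k$. As $SP$ is connected, they are constant, and at $w=u$ they are $k$ and $0$.
Therefore $R(\cdot,w)w$ vanishes on $TP$ for all $w\in SP$, and $P$ is flat. The
lemma follows, since $\exp_x$ is a diffeomorphism.
\end{proof}

\subsection{Proof of Proposition \ref{p.rank}}
Suppose $k\ge2$. Fix $u\in S_xY$, and let $P=\exp_xF(u)$. Since $k<n$, there is
a smooth curve $u(\tau)$ in $S_xY$ with $u(0)=u$ and $0\ne u'(0)\perp F(u)$. Let
$\Pi(\tau)$ be the orthogonal projection onto $F(u(\tau))$. Define a vector
field $J$ along $P$ by
\[
J(\exp_xe)=\frac{d}{d\tau}\Big|_{\tau=0}\exp_x\big(\Pi(\tau)e\big),\qquad e\in F(u).
\]
By Lemma \ref{flat}, each map $\exp_x\circ\,\Pi(\tau)$ sends affine lines to
geodesics. So $J$ is a Jacobi field along \emph{every} line of $P$. Along the
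ray $\exp_x(te)$ its initial data are $0$ and $\Pi'(0)e$. Differentiating
$\Pi^2=\Pi$ and $\Pi(\tau)u(\tau)=u(\tau)$ gives $\Pi'(0)e\perp F(u)$ and
$\Pi'(0)u=u'(0)$. Hence $J$ is normal to $P$ and does not vanish identically
near $x$.

For $j\ge1$, let $m_j>0$ be the maximum of $|J|$ on the closed ball of radius
$j$ about $x$ in $P$, attained at $y_j$. The curvature is bounded, so there is
$C$ such that every Jacobi field $I$ along a unit speed geodesic satisfies
\[
\max_{[0,2]}\big(|I|+|I'|\big)\le C\max_{[0,1]}|I| .
\]
Applied along rays from $x$, this gives $m_{j+1}\le Cm_j$. Take a line
$\g_{w_j}$ of $P$ with $\g_{w_j}(0)=y_j$, perpendicular to the segment from $x$
to $y_j$. By Pythagoras' theorem, it stays in the ball of radius $j+1$ for
$|t|\le\sqrt j$. Along this line, the Jacobi field $J/m_j$ is therefore bounded
by $C$ for $|t|\le\sqrt j$. At $t=0$ it is a unit vector orthogonal to
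$T_{y_j}P=F(w_j)$.

Move the $w_j$ into a compact set by isometries and pass to a limit. We get a
Jacobi field along some $\g_w$ which is bounded on $\R$, and whose initial value
is a unit vector orthogonal to $F(w)$. This contradicts (B3).

So $k=1$. By Lemma \ref{constant} and cocompactness, there is $\delta>0$ such
that $D(u)\ge\delta$ on $u^\perp$ for all $u\in SY$. For a manifold without
conjugate points and with curvature bounded below, this condition is equivalent
to the Anosov property for the Sasaki metric, by the criterion of Eberlein and
Bolton (\cite{Eb1}, \cite{Bo}; see \cite[Theorem 3.4]{Kn2}). \qed

\section{Compact quotients of a factor}\label{s.quot}

Proposition \ref{p.quot} is obvious when $Y=\M$. In general it results from the
two lemmas below. They use two classical facts: a finitely generated real linear
group has a torsion free subgroup of finite index (Selberg's lemma, see
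\cite{A}), and a Riemannian manifold whose isometry group is transitive on unit
vectors is symmetric (see \cite{Sz}).

\begin{lem}
If $G$ is discrete, then $Y$ covers a closed manifold.
\end{lem}

\begin{proof}
Let $\Lambda$ and $N$ be the image and the kernel of $\Gamma\to G$. The group
$\Lambda$ is finitely generated, and acts properly discontinuously and
cocompactly on $Y$. The set $\Lambda o\times Y'$ is closed and
$\Gamma$-invariant, so the stabilizer of $\{o\}\times Y'$ in $\Gamma$ acts
cocompactly on $Y'$. This stabilizer contains $N$ with finite index. Hence
$M'=N\backslash Y'$ is a closed manifold.

The group $\Lambda=\Gamma/N$ acts freely on $Y\times M'$, through a homomorphism
$\theta:\Lambda\to\Isom(M')$ on the second factor. The compact Lie group
$\Isom(M')$ is linear, so $\theta(\Lambda_0)$ is torsion free for some subgroup
$\Lambda_0$ of finite index. If $\varphi\in\Lambda_0$ fixes a point of $Y$, it
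has finite order, and so $\theta(\varphi)=1$. Then $\varphi$ fixes a point of
$Y\times M'$, and is trivial. Thus $\Lambda_0\backslash Y$ is a closed manifold.
\end{proof}

\begin{lem}
Suppose that $Y$ is minimal and that its geodesic flow is Anosov. If $G$ is not
discrete, then $Y$ is symmetric.
\end{lem}

\begin{proof}
Let $X$ generate the geodesic flow, and let $E^-\oplus\R X\oplus E^+$ be the
Anosov splitting, with $E^-$ contracted. Let $\K(u)$ be the tangent space at $u$
to the orbit $Gu\subset SY$. The family $\K$ is invariant under $G$ and under the
flow. The Lie group $G$ has positive dimension, so $Y$ carries a Killing field
$K\ne0$. The lift of $K$ to $SY$ lies in $\K$. Its $X$-component at $u$ is
$\langle K,u\rangle$, because $E^\pm$ lie in the kernel of the Liouville form.

Let $u$ be recurrent with $\langle K,u\rangle\ne0$; such vectors are dense. We
show that $X(u)\in\K(u)$. Write $u_j=\varphi_jg^{t_j}u\to u$, and let $L_j$ be
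the differential of $\varphi_jg^{t_j}$ at $u$. The spaces $\K(u_j)=L_j\K(u)$
converge to $\K(u)$, since they have the same dimension as $\K(u)$ and $\K$ is
spanned by continuous vector fields. Let $Q$ be a complement in $\K(u)$ of
$\K_0=\K(u)\cap(E^-\oplus\R X)$. By hyperbolicity, every limit of the spaces
$L_jQ$ lies in $\K(u)\cap E^+$. Counting dimensions, we get
$\K(u)=\K_0\oplus(\K(u)\cap E^+)$. As $\langle K,u\rangle\ne0$, it follows that
$\K(u)$ contains a vector $X(u)+e$ with $e\in E^-$. Then
$X(u)=\lim L_j(X(u)+e)\in\K(u)$.

Consequently every smooth $G$-invariant function $\sigma$ on $SY$ has
$X\sigma=0$ on a dense set, hence everywhere, and is constant by Lemma
\ref{first}. The action of $G$ is proper, so such functions separate its orbits.
Thus $G$ is transitive on $SY$, and $Y$ is symmetric.
\end{proof}

\end{document}
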